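\documentclass{amsart}
\usepackage{amssymb,mathrsfs}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\TC}{\operatorname{TC}}
\newcommand{\TR}{\operatorname{TR}}
\newcommand{\THH}{\operatorname{THH}}
\newcommand{\Sch}{\operatorname{Sch}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\et}{\operatorname{et}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\T}{\mathbb{T}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\sTC}{\mathscr{T\!C}}
\newcommand{\sTR}{\mathscr{T\!R}}

\begin{document}

\title{On the $p$-adic $K$-groups of singular local rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the $K$-groups with $\Z/p^v$-coefficients of an $F$-finite
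strictly henselian noetherian local ring of residue characteristic $p$ are the
Frobenius fixed points of its $\TR$-groups, whatever its singularities. This
follows from the exactness of a sequence of \'etale sheaves about which Geisser
and Hesselholt asked. We prove that the sequence is exact on the small \'etale
site, also in mixed characteristic and for proper families, and that it is not
exact on the big \'etale site.
\end{abstract}

\maketitle

\section*{Introduction}

For a regular local $\Fp$-algebra, the theorem of Geisser and
Levine~\cite{geisserlevine} identifies the $K$-groups with
$\Z/p^v$-coefficients with logarithmic de~Rham--Witt forms. By the work of
Illusie~\cite{illusie} and Hesselholt~\cite{h}, this amounts to saying that the
cyclotomic trace maps these groups isomorphically onto the Frobenius fixed
points of the corresponding $\TR$-groups. In their paper on Weibel's vanishing
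conjecture, Geisser and Hesselholt asked for a version of this statement for
singular schemes~\cite[Question~4.7]{gh}: is the sequence
\begin{equation}\tag{$*$}\label{question}
0 \to \{ a_{\et}\TC_q^n(-) \} \to \{ a_{\et}\TR_q^n(-) \}
\xrightarrow{\id-F} \{ a_{\et}\TR_q^n(-) \} \to 0
\end{equation}
exact for $q \geqslant 1$? Here the terms are pro-systems of \'etale sheaves on
the category $\Sch/S$ of separated schemes of finite type over a noetherian
$\Fp$-scheme $S$. They showed that $\id-F$ is onto for $q \leqslant 1$, which
was enough for their application to negative $K$-groups. Weibel's conjecture has
since been proved in general by Kerz, Strunk, and Tamme~\cite{kst}, by a method
that does not bear on~\eqref{question}.

We answer the question. The sequence is exact on each individual $F$-finite
scheme, but not uniformly over all the objects of $\Sch/S$. The positive
statement holds in mixed characteristic and in proper families. Recall that a
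$\Z_{(p)}$-scheme is $F$-finite if the Frobenius of its reduction modulo $p$ is
a finite morphism. This is the case for schemes essentially of finite type over a
perfect field or over $\Z_{(p)}$, and for their complete local rings and strict
henselizations.

\begin{bigthm}\label{exact}
Let $S$ be an $F$-finite noetherian $\Z_{(p)}$-scheme of finite dimension, and
let $X \to S$ be a proper morphism. Let $\Lambda = \Z/p^v$; if $S$ is an
$\Fp$-scheme, we also allow $\Lambda = \Z$. Let $\sTC_q^n$ and $\sTR_q^n$ be the
sheaves on the small \'etale site of $S$ associated with
$U \mapsto \TC_q^n(X \times_S U;\Lambda)$ and
$U \mapsto \TR_q^n(X \times_S U;\Lambda)$. Then
$$0 \to \{ \sTC_q^n \} \to \{ \sTR_q^n \} \xrightarrow{\id-F}
\{ \sTR_q^n \} \to 0$$
is an exact sequence of pro-sheaves for every integer $q$.
\end{bigthm}

The case $X = S$ and $\Lambda = \Z$ is the restriction of~\eqref{question} to
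the small site. Clausen, Mathew, and Morrow~\cite[Theorem~C]{cmm} proved that
the cyclotomic trace from connective $K$-theory to $\TC$ is a $p$-adic
equivalence for every strictly henselian local ring of residue characteristic
$p$. Together with Theorem~\ref{exact}, this gives a singular form of the
Geisser--Levine theorem.

\begin{bigthm}\label{local}
Let $A$ be an $F$-finite strictly henselian noetherian local ring of residue
characteristic $p$. For all $q \geqslant 0$ and $v \geqslant 1$, the sequence
$$0 \to K_q(A;\Z/p^v) \to \TR_q(A;\Z/p^v) \xrightarrow{\id-F}
\TR_q(A;\Z/p^v) \to 0$$
is exact. For $n$ large, $K_q(A;\Z/p^v)$ injects into the finitely generated
$W_n(A)$-module $\TR_q^n(A;\Z/p^v)$. For every proper $A$-scheme $X$ and every
integer $q$, the same statements hold for $\TC_q(X;\Z/p^v)$ and the $\TR$-groups
of $X$.
\end{bigthm}

The $\TC$-groups are not modules over $A$ or its Witt vectors, but
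Theorem~\ref{local} lets them inherit properties of coherent cohomology. As an
example, we deduce a theorem on formal functions.

\begin{bigthm}\label{formal}
Let $A$ be as in Theorem~\ref{local}, with maximal ideal $\m$. Let $X$ be a
proper $A$-scheme, and put $X_s = X \otimes_A A/\m^s$. Then the map
$$\TC_q(X;\Z/p^v) \to \lim_s \TC_q(X_s;\Z/p^v)$$
is injective, and it is bijective if $A$ is complete.
\end{bigthm}

On the big site, the answer is negative.

\begin{bigthm}\label{big}
Let $S$ be a non-empty noetherian $\Fp$-scheme. As a sequence of pro-sheaves on
$\Sch/S$, the sequence~\eqref{question} is not exact on the left for $q = 1$,
and is not exact on the right for $q = 2$.
\end{bigthm}

The closest earlier results are the following. Morrow proved that $\id-F$ is an
epimorphism on the \'etale pro-sheaf $\{W_n\Omega^q\}$ of any
$\Fp$-scheme~\cite[Theorem~0.10]{morrow}. For singular schemes and
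$q \geqslant 2$, however, $\TR_q^n$ also contains contributions from higher
Andr\'e--Quillen homology, which are not generated by differential forms.
Geisser--Levine theorems for the pro-system $\{A/I^s\}$ of thickenings inside a
\emph{regular} ring $A$ are proved in~\cite{morrow}
and~\cite[Theorem~E]{cmm}; they do not describe a single singular ring. For
complete $A$, the analogue of Theorem~\ref{formal} for spectra is due to Dundas
and Morrow~\cite[Theorem~0.11]{dm}, so what is added there is the vanishing of
the $\lim^1$-terms; compare~\cite[Theorem~0.3]{morrow} for a regular case. Our
results are more modest than Weibel's conjecture and give no further vanishing
of negative $K$-groups. We do not know whether the $F$-finiteness hypothesis can
be removed.

To prove Theorem~\ref{exact}, we use no description of the groups $\TR_q^n$
beyond their finite generation, which is a theorem of Dundas and Morrow. The
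restriction map $R$ need not be surjective, and the images of its iterates are
not known to stabilize. We consider instead the operation
$L \mapsto R(F^{-1}(L))$ on submodules of $\TR_q^n$. It behaves like a Cartier
operator, and the argument of Gabber~\cite[Lemma~13.1]{gabber} for the
stabilization of images in a Cartier module, see also~\cite{blickleboeckle},
can be adapted to show that its iterates do stabilize. On the stable submodule,
the equation $(R-F)y = x$ is solved by Lang's method. For Theorem~\ref{big}, we
construct, for every $n$, a finite local algebra with a unit $u$ that is not a
$p$th power although $d\log[u]$ vanishes at level $n$. The idea of killing a
differential by adjoining nilpotent elements comes from Gabber's non-reduced
formally unramified algebras; see~\cite{mukhopadhyaysmith}.

All rings are commutative, $K$ denotes connective $K$-theory, and we omit the
prime $p$ from the notation. The spectrum $\TC^{n+1}$ is the fiber of
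$R-F \colon \TR^{n+1} \to \TR^n$. Pro-systems are indexed by $n$ with transition
maps $R$, and the map $\id - F$ of pro-systems is represented by $R-F$. We write
$[a]$ for the Teichm\"uller representative of $a$. Numbered references
to~\cite{cmm,dm,morrow} are to the arXiv versions.

\section{Modules with restriction and Frobenius}

In this section, $A$ is an $F$-finite noetherian $\Z_{(p)}$-algebra. We use the
following standard facts about Witt vectors; see~\cite[Appendix]{langerzink}
and~\cite[Section~2]{dm}. The ring $W_n(A)$ is noetherian. For a multiplicative
subset $\Sigma \subset A$, the ring $W_n(\Sigma^{-1}A)$ is the localization of
$W_n(A)$ at the elements $[t]$ with $t \in \Sigma$. If $p$ is nilpotent in $A$,
then $W_n(A) \to A$ has nilpotent kernel, so that the two rings have the same
prime spectrum. Finally, given $n$ and $c$, all sufficiently large $s$ satisfy
\begin{equation}\label{cofinal}
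W_n(p^sB) \subset p^cW_n(B)
\end{equation}
for every $\Z_{(p)}$-algebra $B$.

Let $N$ be a $W_{n+1}(A)$-module and $M$ a finitely generated $W_n(A)$-module.
Suppose that we are given additive maps $R, F \colon N \to M$ with
\begin{equation}\label{semilinear}
R(wy) = R(w)R(y), \qquad F(wy) = F(w)F(y)
\end{equation}
for $w \in W_{n+1}(A)$ and $y \in N$. For an $A$-algebra $B$, we put
$M_B = W_n(B) \otimes_{W_n(A)} M$ and
$N_B = W_{n+1}(B) \otimes_{W_{n+1}(A)} N$, and we extend $R$ and $F$ to maps
$N_B \to M_B$ by~\eqref{semilinear}.

For a submodule $L \subset M$, we define
$$\Phi(L) = R(F^{-1}(L)).$$
Here $F^{-1}(L)$ is a submodule of $N$, and $\Phi(L)$ is a submodule of $M$
because $R \colon W_{n+1}(A) \to W_n(A)$ is onto. The operation $\Phi$ preserves
inclusions. Since $R[a] = [a]$ and $F[a] = [a]^p$, we have
\begin{equation}\label{contract}
[a]\,\Phi(L) \subset \Phi([a]^pL)
\end{equation}
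for all $a \in A$. Moreover, $\Phi$ commutes with localization at a
multiplicative subset $\Sigma \subset A$. Indeed, if $y \in N$ and $F(y)$ lies
in the localization of $L$, then $[t]F(y) \in L$ for some $t \in \Sigma$, and
hence $[t]y \in F^{-1}(L)$.

\begin{prop}\label{stable}
Suppose that $p$ is nilpotent in $A$. Then the descending sequence of submodules
$L_j = \Phi^j(M)$ is eventually constant.
\end{prop}

\begin{proof}
Let $Z_j \subset \Spec A$ be the support of $L_j/L_{j+1}$. It is closed, since
this module is finitely generated. If $L_j$ and $L_{j+1}$ agree at a prime, then
so do $L_{j+1}$ and $L_{j+2}$, because $\Phi$ commutes with localization. Thus
$Z_{j+1} \subset Z_j$, and there are an integer $i$ and a closed subset $Z$ with
$Z_j = Z$ for all $j \geqslant i$. We must show that $Z$ is empty.

If it is not, we localize at a generic point of $Z$. We may then assume that $A$
is local with maximal ideal $\m$, and that $L_j/L_{j+1}$ is non-zero and of
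finite length for all $j \geqslant i$. Taking high powers of generators of $\m$,
we find elements $a_1,\dots,a_r$ that generate an $\m$-primary ideal and satisfy
$[a_\nu]L_i \subset L_{i+1}$.

Let $a$ be one of these elements. We claim that $[a]^2L_i \subset L_j$ for all
$j \geqslant i$. This is clear for $j = i$. If it holds for $j$, then
by~\eqref{contract} and the inequality $p \geqslant 2$,
$$[a]^2L_i \subset [a]\,\Phi(L_i) \subset \Phi([a]^pL_i)
\subset \Phi([a]^2L_i) \subset \Phi(L_j) = L_{j+1}.$$
This proves the claim. So all the $L_j$ with $j \geqslant i$ lie between $L_i$
and $JL_i$, where $J = ([a_1]^2,\dots,[a_r]^2)$. The ring $W_n(A)/J$ is
noetherian of dimension zero, and hence $L_i/JL_i$ has finite length. This
contradicts the assumption that $L_j \neq L_{j+1}$ for all $j \geqslant i$.
\end{proof}

\begin{lemma}\label{lang}
Suppose that $p$ is nilpotent in $A$, and let $L \subset M$ be a submodule with
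$\Phi(L) = L$. For every strictly henselian local $A$-algebra $B$, the
$W_n(B)$-submodule of $M_B$ generated by the image of $L$ is contained in
$(R-F)(N_B)$.
\end{lemma}

\begin{proof}
Let $x_1,\dots,x_r$ generate $L$. Since $L = \Phi(L)$, there are $y_i \in N$ and
$c_{ij} \in W_n(A)$ with $R(y_i) = x_i$ and $F(y_i) = \sum_j c_{ij}x_j$. We
define a homomorphism of smooth group schemes over $A$ by
$$\psi \colon (W_{n+1})^r \to (W_n)^r, \qquad
\psi(w)_j = R(w_j) - \sum_i F(w_i)c_{ij}.$$
For $w \in W_{n+1}(B)^r$, we then have
$$(R-F)\Big(\sum_i w_i \otimes y_i\Big) = \sum_j \psi(w)_j \otimes x_j.$$
It is therefore enough to show that $\psi$ is surjective on $B$-points.

The geometric points of $\Spec A$ have characteristic $p$. Over such a point,
$F$ is the composite of $R$ with the map that raises each Witt coordinate to the
$p$th power. Hence $\psi$ has the same differential as the projection $R$, and is
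smooth. Its image is an open subgroup of a connected group, so it is also
surjective. By the fibral criterion for smoothness, $\psi$ is smooth and
surjective over $A$. Such a morphism is surjective on points with values in a
strictly henselian local ring.
\end{proof}

\begin{prop}\label{tower}
For each $n \geqslant 1$, let $M^n$ be a finitely generated $W_n(A)$-module that
is annihilated by a power of $p$. Let $R, F \colon M^{n+1} \to M^n$ be additive
maps that satisfy~\eqref{semilinear} and $RF = FR$. Then for every $n$ there is
a $j$ such that
$$R^j(M^{n+j}_B) \subset (R-F)(M^{n+1}_B)$$
for all strictly henselian local $A$-algebras $B$.
\end{prop}

\begin{proof}
We take $M = M^n$ and $N = M^{n+1}$, and put $L_j = \Phi^j(M)$. We first show by
induction that
$$R^j(M^{n+j}) \subset L_j.$$
The case $j = 0$ is trivial. For $x \in M^{n+j+1}$, the element
$y = R^j(x) \in N$ satisfies $F(y) = R^j(F(x)) \in L_j$. Hence
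$R^{j+1}(x) = R(y)$ lies in $L_{j+1}$.

By~\eqref{cofinal}, there is an $s$ such that $M$ and $N$ are modules over the
Witt rings of $A/p^s$, and such that $M_B$ and $N_B$ do not change when $B$ is
replaced by $B/p^s$. The latter ring is either zero or strictly henselian local.
Proposition~\ref{stable}, applied to $A/p^s$, gives a $j$ with
$\Phi(L_j) = L_j$. The group $R^j(M^{n+j}_B)$ is contained in the submodule of
$M_B$ generated by the image of $L_j$, and so the statement follows from
Lemma~\ref{lang}.
\end{proof}

\section{The tower $\{\TC^n\}$ with finite coefficients}

To pass between $\TC$ and the pro-spectrum $\{\TC^n\}$, we need a uniform
injectivity statement. Convergence results of this kind, and the reduction to
$H\Fp$-modules in the proof, are due to Clausen, Mathew, and Morrow~\cite{cmm}.
We include the argument in order to make the uniformity explicit.

\begin{lemma}\label{uniform}
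Given integers $b$, $q$, and $v \geqslant 1$, there is an $n_0$ with the
following property. For every cyclotomic spectrum $E$ with $\pi_iE = 0$ for
$i < b$, and every $n \geqslant n_0$, the map
$\TC_q(E;\Z/p^v) \to \TC_q^n(E;\Z/p^v)$ is injective.
\end{lemma}

\begin{proof}
We work with $p$-complete spectra. Let $G^n(E)$ be the fiber of
$\TC(E) \to \TC^{n+1}(E)$. It suffices to find a $c$, depending only on $b$,
$q$, and $v$, such that the composite of any $c$ consecutive transition maps of
$\{\pi_qG^n(E/p^v)\}$ is zero.

Let $\T$ be the circle group. By~\cite[Theorem~II.4.10 and its proof]{ns}, the
spectrum $\TC^{n+1}(E)$ is the fiber of a map $E^{hC_{p^n}} \to E^{tC_{p^n}}$,
and $\TC(E)$ is the fiber of a map $E^{h\T} \to E^{t\T}$. The maps between these
spectra are induced by restriction to subgroups. Let $\lambda_n$ be the
character $z \mapsto z^{p^n}$ of $\T$, and put $E_n = \Map(S^{\lambda_n},E)$.
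The cofiber sequences $(\T/C_{p^n})_+ \to S^0 \to S^{\lambda_n}$ yield a fiber
sequence of towers
$$G^n(E) \to (E_n)^{h\T} \to (E_n)^{t\T},$$
where $E_{n+1} \to E_n$ is induced by the map
$S^{\lambda_n} \to S^{\lambda_{n+1}}$ of degree $p$.

Suppose that $E$ is a module over $H\Fp$, the latter with the trivial cyclotomic
structure. The Thom isomorphism then identifies $E_n$ with $\Sigma^{-2}E$ and the
transition maps with multiplication by $p$, which is equivariantly null. So in
this case the composite of two consecutive transition maps of $\{\pi_*G^n(E)\}$
is zero.

For general $E$, let $P = \tau_{\leqslant m}(\mathbb{S}/p^v)$ be a Postnikov
truncation of the Moore spectrum, with the trivial cyclotomic structure. It has
a finite filtration whose quotients are shifts of $H\Fp$. If there are $l$ such
quotients, then the composite of $2l$ consecutive transition maps of
$\{\pi_*G^n(E \otimes P)\}$ is zero. The functors $\TC$ and $\TC^{n+1}$ lower
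connectivity by at most one, so $G^n$ lowers it by at most two. Hence
$$\pi_qG^n(E/p^v) \to \pi_qG^n(E \otimes P)$$
is an isomorphism for all $n$ as soon as $m \geqslant q-b+2$. We fix such an $m$
and take $c = 2l$.
\end{proof}

\section{A unit with vanishing logarithmic derivative}

In this section, $k$ is an algebraically closed field of characteristic $p$, and
$n \geqslant 1$ is fixed. We write $d$ for the universal derivation
$W_n(B) \to \Omega^1_{W_n(B)/\Z}$ of the Witt ring of a $k$-algebra $B$. Its
target is annihilated by $p^n$.

\begin{prop}\label{unit}
There are a finite local $k$-algebra $B$ and a unit $u \in B$ such that $u$ is
not a $p$th power and $d[u] = 0$.
\end{prop}

We first write $[u]-1$ as a sum of Teichm\"uller representatives of nilpotent
elements. We then kill the differential of each summand without making $u$ a
$p$th power.

\begin{lemma}\label{sum}
There are an integer $L \geqslant 2$ and elements $a, g_1,\dots,g_r$ of the
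maximal ideal of $D = k[\pi]/(\pi^L)$ such that $a$ is not a $p$th power and
$$[1+a] = 1 + [g_1] + \dots + [g_r] \quad \text{in } W_n(D).$$
\end{lemma}

\begin{proof}
We start with the power series ring $k[[a]]$. The Witt vector
$$[1+a]-1 = (w_0,\dots,w_{n-1})$$
maps to zero in $W_n(k)$, so each $w_i$ is divisible by $a$. Choose an integer
$r > p^n$ that is prime to $p$, and put
$$f(T) = \prod_{i=0}^{n-1}(1-w_iT^{p^i}) + aT^r.$$
We identify big Witt vectors with power series with constant term $1$ in such a
way that $[g]$ corresponds to $1-gT$. The projection onto $W_n$ then takes
products of power series to sums. It depends only on the class of a series modulo
$T^{p^{n-1}+1}$, and it takes $f(T)$ to $[1+a]-1$.

The polynomial $T^rf(1/T)$ is Eisenstein of degree prime to $p$, and is therefore
separable. The ring of integers in its splitting field is of the form
$k[[\pi]]$, and there $f(T) = \prod_{i=1}^r(1-g_iT)$ with $g_i \in (\pi)$. This
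gives the stated identity in $W_n(k[[\pi]])$. Since the splitting field is
separable over $k((a))$, the element $a$ is not a $p$th power in it. So the
expansion of $a$ as a series in $\pi$ contains a term of degree prime to $p$, and
we let $L$ be any integer larger than that degree.
\end{proof}

\begin{lemma}\label{kill}
For every $L \geqslant 2$, there are a finite local $k[t]/(t^L)$-algebra $C$ and
a $k[t]$-linear map $\rho \colon C \to k[t]/(t^L)$ such that
\begin{enumerate}
\item[(i)] $d[t] = 0$ in $\Omega^1_{W_n(C)/\Z}$;
\item[(ii)] $\rho(1) = 1$, and $\rho$ takes $p$th powers to $p$th powers.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose an integer $e \geqslant L$ prime to $p$, and then a power
$Q \geqslant p^n$ of $p$ such that $h = Q-e \geqslant L$. We put
$$C = k[x_1,\dots,x_e]\big/\big((x_i^h-x_1^h \mid 2 \leqslant i \leqslant e)
+ (x_1,\dots,x_e)^{LQ}\big)$$
and $t = x_1 \cdots x_e \cdot x_1^h$. The element $t$ has degree $Q$, so
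$t^L = 0$.

To prove~(i), let $\alpha = [x_1 \cdots x_e]$, and let $\beta$ be the common
value of the elements $[x_i]^h$. Then $[t] = \alpha\beta$. For each $i$, we have
$$\alpha\,d\beta = h\alpha[x_i]^{h-1}d[x_i]
= h\beta\Big(\prod_{j \neq i}[x_j]\Big)d[x_i].$$
Summing over $i$ gives $e\alpha\,d\beta = h\beta\,d\alpha$. Hence
$e\,d[t] = (e+h)\beta\,d\alpha = Q\beta\,d\alpha = 0$, and~(i) follows because
$e$ is prime to $p$.

Two monomials of degree less than $LQ$ are equal in $C$ if and only if they have
the same degree and their exponent vectors are congruent modulo $h$. The classes
of these monomials form a basis of $C$, which contains $1,t,\dots,t^{L-1}$. We
let $\rho$ fix these $L$ basis elements and annihilate the others. The criterion
for equality shows that if $\mu$ is a basis monomial with $t\mu = t^j$ and
$j < L$, then $\mu = t^{j-1}$. Therefore $\rho$ is $k[t]$-linear.

It remains to check that if $\mu = x_1^{m_1}\cdots x_e^{m_e}$ satisfies
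$\mu^p = t^j$ with $0 \leqslant j < L$, then $p$ divides $j$. We have
$pm_i \equiv j$ modulo $h$. Since $j < h$, we may write $pm_i = j + hc_i$ with
$c_i \geqslant 0$. Comparing degrees, we find that $c_1+\dots+c_e = j$. As
$j < e$, some $c_i$ is zero, and then $j = pm_i$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{unit}]
Let $D$, $L$, $a$, and $g_1,\dots,g_r$ be as in Lemma~\ref{sum}, and let $C$ be
as in Lemma~\ref{kill}. We put
$$B = D \otimes_{k[t_1,\dots,t_r]/(t_1^L,\dots,t_r^L)} C^{\otimes r},$$
where $t_i$ maps to $g_i$ in $D$ and to $t$ in the $i$th copy of $C$. This is a
finite local $k$-algebra. The map $\rho^{\otimes r}$ induces a $D$-linear
retraction $B \to D$. It takes $p$th powers to $p$th powers, since it does so for
elementary tensors and the Frobenius is additive. Hence the unit $u = 1+a$ is not
a $p$th power in $B$. On the other hand, $d[u] = \sum_i d[g_i] = 0$ by
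Lemma~\ref{kill}~(i).
\end{proof}

\section{Proof of Theorems~\ref{exact}--\ref{big}}

We use two results on $\TR$. Let $A$ be an $F$-finite noetherian
$\Z_{(p)}$-algebra of finite dimension, let $X$ be a proper $A$-scheme, and let
$\Lambda$ be as in Theorem~\ref{exact}. First, $\TR_q^n(X;\Lambda)$ is a finitely
generated $W_n(A)$-module, by Dundas and Morrow~\cite[Theorem~0.10]{dm}. It is
annihilated by a power of $p$; for $\Lambda = \Z$, this is because $p^n = 0$ in
$W_n(A)$. Second, for every \'etale $A$-algebra $A'$, the canonical map
\begin{equation}\label{basechange}
W_n(A') \otimes_{W_n(A)} \TR_q^n(X;\Lambda) \to
\TR_q^n(X \otimes_A A';\Lambda)
\end{equation}
is an isomorphism. For $X$ affine, this is \'etale base change for $\TR^n$;
see~\cite[Proposition~6.2.4]{hm} and~\cite[Section~3]{ghtc}. The general case
follows by Mayer--Vietoris, since $W_n(A) \to W_n(A')$ is flat.

\begin{proof}[Proof of Theorem~\ref{exact}]
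Let $\mathscr{C}_q^n$ be the cokernel of
$R-F \colon \sTR_q^{n+1} \to \sTR_q^n$. The definition of $\TC^{n+1}$ gives exact
sequences
\begin{equation}\label{fiveterm}
0 \to \mathscr{C}_{q+1}^n \to \sTC_q^{n+1} \to \sTR_q^{n+1}
\xrightarrow{R-F} \sTR_q^n \to \mathscr{C}_q^n \to 0,
\end{equation}
which are compatible with $R$. So we must show that for all $q$ and $n$, the map
$R^j \colon \mathscr{C}_q^{n+j} \to \mathscr{C}_q^n$ is zero for some $j$.

Since $S$ has a finite affine open cover, we may assume that $S = \Spec A$. The
modules $M^n = \TR_q^n(X;\Lambda)$ satisfy the hypotheses of
Proposition~\ref{tower}. By~\eqref{basechange}, the stalk of $\sTR_q^n$ at a
geometric point with strict henselization $B$ is $M^n_B$. Proposition~\ref{tower}
therefore provides a single $j$ for which $R^j$ vanishes on all the stalks of
$\mathscr{C}_q^{n+j}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{local}]
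Let $X$ be proper over $A$. The cyclotomic spectrum $\THH(X)$ is bounded below,
since $X$ is separated and has a finite affine open cover. By
Lemma~\ref{uniform}, the group $\TC_q(X;\Z/p^v)$ injects into
$\TC_q^{n_0}(X;\Z/p^v)$ for some $n_0$. We take the stalk at the closed point in
Theorem~\ref{exact}. It shows that for all sufficiently large $n$, the kernel of
$$\TC_q^n(X;\Z/p^v) \to \TR_q^n(X;\Z/p^v)$$
has trivial image in $\TC_q^{n_0}(X;\Z/p^v)$. For such $n$, the group
$\TC_q(X;\Z/p^v)$ injects into $\TR_q^n(X;\Z/p^v)$, and hence also into
$\TR_q(X;\Z/p^v)$.

This holds for all $q$. Thus the long exact sequence of the fiber sequence
$$\TC(X) \to \TR(X) \xrightarrow{\id-F} \TR(X),$$
with $\Z/p^v$-coefficients, breaks up into short exact sequences. For
$X = \Spec A$, the cyclotomic trace identifies $K_q(A;\Z/p^v)$ with
$\TC_q(A;\Z/p^v)$ by~\cite[Theorem~C]{cmm}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{formal}]
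By Theorem~\ref{local}, the group $\TC_q(X;\Z/p^v)$ injects into
$M = \TR_q^n(X;\Z/p^v)$ for some $n$. The degreewise continuity theorem of Dundas
and Morrow, that is, the version of~\cite[Corollary~0.5]{dm} for proper schemes
proved in the same paper, identifies $\lim_s\TR_q^n(X_s;\Z/p^v)$ with the
$W_n(\m)$-adic completion of $M$. Now $M$ is finitely generated over the
noetherian local ring $W_n(A)$, so it injects into its completion by Krull's
intersection theorem. This proves the injectivity.

If $A$ is complete, then $\TC(X)/p^v$ is the homotopy limit of the spectra
$\TC(X_s)/p^v$ by~\cite[Theorem~0.11]{dm}. The Milnor sequence then gives the
surjectivity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{big}]
Let $n_0$ be the integer of Lemma~\ref{uniform} for $b = 0$ and $q = v = 1$. Let
$\mathscr{N}^n$ be the kernel of the map
$a_{\et}\TC_1^n(-) \to a_{\et}\TR_1^n(-)$ of sheaves on $\Sch/S$. We show that
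$\mathscr{N}^n \to \mathscr{N}^{n_0}$ is non-zero for every $n \geqslant n_0$.
This proves the assertion for $q = 1$. It also proves the assertion for $q = 2$,
because the analogue of~\eqref{fiveterm} on $\Sch/S$ identifies
$\{\mathscr{N}^n\}$ with the cokernel of $\id-F$ on $\{a_{\et}\TR_2^n(-)\}$.

Let $\kappa$ be the residue field of a closed point of $S$, and let $k$ be an
algebraic closure of $\kappa$. Let $B$ and $u$ be given by
Proposition~\ref{unit} for $k$ and $n$. There are a finite extension $\kappa'$ of
$\kappa$ and a finite $\kappa'$-algebra $B'$ such that
$B = B' \otimes_{\kappa'} k$, the unit $u$ lies in $B'$, and the relation
$d[u] = 0$ holds over $B'$. The scheme $\Spec B'$ is an object of $\Sch/S$.

Let $\xi \in \TC_1^n(B')$ be the cyclotomic trace of $u$. Its image in
$\TR_1^n(B')$ is $[u]^{-1}d[u]$, where $d$ now denotes Connes'
operator~\cite[Lemma~4.2.3]{ghtc}. That operator is a derivation on
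$\TR_0^n(B') = W_n(B')$, so the image is zero. Thus $\xi$ defines a section of
$\mathscr{N}^n$ over $\Spec B'$.

Suppose that the image of this section in $\mathscr{N}^{n_0}$ is zero. Since $B$
is strictly henselian, the map $\Spec B \to \Spec B'$ factors through every
\'etale covering of $\Spec B'$. So the trace of $u$ vanishes in
$\TC_1^{n_0}(B)$. But the composite
$$B^\times/(B^\times)^p \to K_1(B;\Z/p) \to \TC_1(B;\Z/p) \to
\TC_1^{n_0}(B;\Z/p)$$
is injective, by~\cite[Theorem~C]{cmm} and Lemma~\ref{uniform}. Hence $u$ is a
$p$th power in $B$, which is a contradiction.
\end{proof}

\end{document}
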